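\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\qed}{\hfill$\dashv$\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Ladder gaps and stationary rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S\subseteq\omega_1$ be stationary and co-stationary. Abraham and Shelah
found a c.c.c.\ extension in which all gaps have $C$-Hausdorff subgaps when
$C$ is a ladder system over $S$, while no ladder system over
$\omega_1\setminus S$ has this property. We give a short proof of their
theorem.

Each counterexample is obtained by intersecting an arbitrary gap with a Cohen
real. It survives the iteration because certain relations continue to meet all
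rectangles with one uncountable and one stationary side. No iteration theorem
for the polarized chain condition is needed.
\end{abstract}

\section{Introduction}

We begin with the terminology, which is that of Abraham and Shelah \cite{AS}.
For $a,b\subseteq\omega$ write $a\subseteq^* b$ if $a\setminus b$ is finite,
and then put
\[ X(a,b)=\min\{k\in\omega\mid a\setminus b\subseteq k\}. \]
So $X(a,b)>n$ whenever $n\in a\setminus b$. A {\em pre-gap}
$g=\{(a_i\mid i\in I),(b_j\mid j\in J)\}$ consists of a
$\subseteq^*$-increasing and a $\subseteq^*$-decreasing sequence of infinite
subsets of $\omega$, indexed by uncountable sets $I,J\subseteq\omega_1$, with
$a_i\subseteq^* b_j$ for all $i$ and $j$. The sequences need not be strictly
monotone. A set $y$ {\em interpolates} $g$ if
$a_i\subseteq^* y\subseteq^* b_j$ for all $i$ and $j$, and $g$ is a {\em gap}
if no set interpolates it. Restricting the two sequences to uncountable sets
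$I'\subseteq I$ and $J'\subseteq J$ gives a pre-gap $g\restriction(I',J')$ with
the same interpolating sets. The restrictions of a gap are its {\em subgaps}.

A {\em ladder system} $C$ over $S\subseteq\omega_1$ assigns to each limit
ordinal $\delta\in S$ an increasing sequence $(c_\delta(n)\mid n\in\omega)$
cofinal in $\delta$.

\begin{definition}[\cite{AS}]\label{def}
Let $C$ be a ladder system over a stationary set $S$. The pre-gap $g$ is
{\em $C$-Hausdorff} if there is a club $D\subseteq\omega_1$ of limit ordinals
such that all $\delta\in S\cap D$ and $j\in J\setminus\delta$ satisfy
\begin{equation}\label{orig}
(\exists k)(\forall n\geq k)(\forall i\in I\cap[c_\delta(n),\delta))\quad
X(a_i,b_j)>n.
\end{equation}
\end{definition}

It is convenient to count the rungs of the ladder. For $i<\delta$ let
\[ r^C_\delta(i)=|\{n\mid c_\delta(n)\leq i\}|. \]
This number is finite, is nondecreasing in $i$, and tends to infinity as $i$
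tends to $\delta$. Since $c_\delta(n)\leq i$ iff $n<r^C_\delta(i)$, condition
(\ref{orig}) is equivalent to
\begin{equation}\label{rate}
(\exists\beta<\delta)(\forall i\in I\cap[\beta,\delta))\quad
X(a_i,b_j)\geq r^C_\delta(i).
\end{equation}
(Given $k$, take $\beta=c_\delta(k)$ and use $n=r^C_\delta(i)-1$. Given
$\beta$, take $k$ with $c_\delta(k)\geq\beta$.)

The purpose of this paper is to give a simpler proof of the main result of
\cite{AS}.

\begin{theorem}[Abraham and Shelah]\label{main}
Assume GCH. Let $S\subseteq\omega_1$ be stationary and co-stationary, and let
$\kappa$ be a cardinal with $\cf(\kappa)>\aleph_1$. Then some c.c.c.\ poset of
size $\kappa$ forces $2^{\aleph_0}=\kappa$ together with the following
statements.
\begin{enumerate}
\item If $C$ is a ladder system over $S$, then every gap has a $C$-Hausdorff
subgap.
\item If $E$ is a ladder system over $\omega_1\setminus S$, then some gap has
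no $E$-Hausdorff subgap.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the original one. It obtains the gaps
for clause 2 from Hechler's poset, and studies the amalgamation of conditions
in that poset to establish a property of the generic gap. It then introduces
the polarized chain condition, which concerns two sequences of conditions that
are simultaneously forced to meet the generic filter stationarily often. This
condition is shown to pass through two-step iterations, and through limits by
cases on the cofinality. A final argument combines it with the property of the
generic gap.

We make two changes. First, Hechler's poset is replaced by a single Cohen real,
and its analysis by two short density arguments. Second, what we carry along
the iteration is a property of the gap, namely that certain relations meet all
rectangles. Preservation of such a property is automatically closed under
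two-step iteration, and one $\Delta$-system argument covers all limits. The
iterands have to be tested on only one sequence of conditions at a time. The
same preservation theorem shows both that the gap remains a gap and that it
acquires no $E$-Hausdorff subgap.

Several ingredients come from earlier work. The poset of Section~\ref{spec} is
a slight simplification of the one in \cite{AS}. Lemmas~\ref{split} and
\ref{Qrect} adapt the compatibility argument given there, and the observation
on stationary sets in the limit step of Theorem~\ref{iter} is also used there.
Intersecting a gap with a Cohen real is Todor\v{c}evi\'c's way of producing a
destructible gap (see \cite{TF}). Definition~\ref{rectangular} is a stationary
relative of the rectangle refining property of Larson and Todor\v{c}evi\'c
\cite{LT}, which Yorioka \cite{Y} studied for posets. Preserving a partition
property of a fixed object along a finite support iteration is a familiar
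method; see for example \cite{AvS}. For other constructions of indestructible
gaps that fail Hausdorff's condition, see Hirschorn \cite{Hi} and
Borodulin-Nadzieja and Chodounsk\'y \cite{BC}.

No result of these papers is assumed. We use Hausdorff's theorem \cite{Ha} that
a gap exists, Fodor's lemma, and basic facts about forcing (see \cite{B,K}), in
particular the following. If a c.c.c.\ poset forces that $\dot D$ is a club in
$\omega_1$, then it forces some fixed ground model club to be included in
$\dot D$; hence it preserves stationary subsets of $\omega_1$. A finite support
iteration $P_\lambda$ of c.c.c.\ posets is c.c.c., and for $\alpha<\lambda$ the
model $V^{P_\lambda}$ is an extension of $V^{P_\alpha}$ by the finite support
iteration of the remaining iterands. If moreover $\cf(\lambda)>\aleph_1$, then
every subset of $\omega_1$ in $V^{P_\lambda}$ lies in some $V^{P_\alpha}$ with
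$\alpha<\lambda$.

Only limit ordinals matter in Definition~\ref{def}. So from now on $S$ and $T$
denote the sets of limit ordinals in the given set and in its complement. They
are disjoint and stationary.

\section{Gaps introduced by a Cohen real}\label{cohen}

We first express what is wanted of the gaps in clause 2 in a form that is easy
to preserve.

\begin{definition}
A {\em rectangle} is a set
\[ I\times Y=\{(i,\delta,j)\mid i\in I,\ (\delta,j)\in Y\}, \]
where $I\subseteq\omega_1$ is uncountable, $Y\subseteq T\times\omega_1$, and
$\dom(Y)=\{\delta\mid\exists j\ (\delta,j)\in Y\}$ is stationary. Let
$\Omega=\{(i,\delta,j)\in\omega_1\times T\times\omega_1\mid i<\delta\}$. A set
$H\subseteq\Omega$ is {\em unavoidable} if it meets every rectangle.
\end{definition}

Let $g=\{(a_i\mid i\in\omega_1),(b_j\mid j\in\omega_1)\}$ be a pre-gap and $E$
a ladder system over $T$. Define
\begin{align*}
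H_k(g)&=\{(i,\delta,j)\in\Omega\mid X(a_i,b_\delta)>k\}\qquad(k\in\omega),\\
H_E(g)&=\{(i,\delta,j)\in\Omega\mid X(a_i,b_j)<r^E_\delta(i)\}.
\end{align*}
These sets do not change when we pass to a c.c.c.\ extension.

\begin{lemma}\label{crit}
If $H_E(g)$ and all the sets $H_k(g)$ are unavoidable, then $g$ is a gap with
no $E$-Hausdorff subgap.
\end{lemma}
\pf Suppose that $y$ interpolates $g$. For large enough $k$, the set
$I=\{i\mid a_i\setminus k\subseteq y\}$ is uncountable and
$U=\{\delta\in T\mid y\setminus k\subseteq b_\delta\}$ is stationary. Then
$H_k(g)$ misses the rectangle $I\times(U\times\{0\})$.

Suppose that $g\restriction(I,J)$ is $E$-Hausdorff, with club $D$. For
$\delta\in T\cap D$ pick $j_\delta\in J\setminus\delta$, and a witness
$\beta_\delta<\delta$ to (\ref{rate}) for $E$, $\delta$ and $j_\delta$. By
Fodor's lemma $\beta_\delta$ has a constant value $\beta$ on a stationary set
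$U$. Then $H_E(g)$ misses the rectangle
$(I\setminus\beta)\times\{(\delta,j_\delta)\mid\delta\in U\}$. \qed

The next lemma contains all that we need to know about arbitrary gaps.

\begin{lemma}\label{split}
Let $\{(a_i\mid i\in\omega_1),(b_j\mid j\in\omega_1)\}$ be a gap. Let
$I\subseteq\omega_1$ be uncountable, $U\subseteq\omega_1$ stationary, and
$k\in\omega$. Then there is $n\geq k$ such that $\{i\in I\mid n\in a_i\}$ is
uncountable and $\{\delta\in U\mid n\notin b_\delta\}$ is stationary.
\end{lemma}
\pf Let $y$ be the set of those $n$ that belong to $a_i$ for uncountably many
$i\in I$. Then $a_i\subseteq y$ for all but countably many $i\in I$. If the
lemma fails, then $\{\delta\in U\mid n\notin b_\delta\}$ is nonstationary for
each $n\in y\setminus k$. Hence $y\setminus k\subseteq b_\delta$ for
stationarily many $\delta$, and $y$ interpolates the gap. \qed

\begin{lemma}\label{add}
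Let $E\in V$ be a ladder system over $T$, and let $x\subseteq\omega$ be a Cohen
real over $V$. In $V[x]$ there is a pre-gap $g$ for which $H_E(g)$ and all the
sets $H_k(g)$ are unavoidable.
\end{lemma}
\pf Take any gap $\{(a^0_i\mid i\in\omega_1),(b^0_j\mid j\in\omega_1)\}$ in
$V$, and put
\[ a_i=a^0_i\cap x,\qquad b_j=b^0_j\cap x. \]
These sets are infinite by genericity, so they form a pre-gap $g$.

The Cohen poset $2^{<\omega}$ is countable. Thus any set $Z\in V[x]$ that is
included in a ground model set is a countable union of ground model sets,
namely of the sets $\{z\mid t\Vdash z\in\dot Z\}$ for $t$ in the generic
filter. Applying this to both sides of a rectangle, we see that every rectangle
of $V[x]$ includes a rectangle of $V$. So fix a rectangle $I\times Y\in V$ and
a condition $t\in 2^m$. For each of our sets it suffices to find an extension
of $t$ forcing that set to meet $I\times Y$.

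For $H_k(g)$, apply Lemma~\ref{split} to $I$ and $\dom(Y)$. It gives
$n\geq\max(k,m)$, $i\in I$ and $(\delta,j)\in Y$ with $i<\delta$ and
$n\in a^0_i\setminus b^0_\delta$. Extend $t$ so as to put $n$ into $x$. This
forces $X(a_i,b_\delta)>k$.

For $H_E(g)$, choose $(\delta,j)\in Y$ with $\sup(I\cap\delta)=\delta$, and
then $i\in I\cap\delta$ with $r^E_\delta(i)>m$. Extend $t$ by zeros until its
domain includes the finite set $a^0_i\setminus b^0_j$. This forces
$a_i\setminus b_j\subseteq m$, and hence $X(a_i,b_j)\leq m<r^E_\delta(i)$. \qed

\section{Specializing a gap on a ladder system}\label{spec}

\begin{theorem}\label{Q}
Let $g$ be a gap and $C$ a ladder system over $S$. There is a c.c.c.\ poset
$Q_{g,C}$, whose conditions are pairs of finite subsets of $\omega_1$, that
adds a $C$-Hausdorff subgap of $g$.
\end{theorem}
\pf Let $g=\{(a_i\mid i\in I),(b_j\mid j\in J)\}$, and write $r_\sigma$ for
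$r^C_\sigma$. Fill in the missing indices by setting
$a_\alpha=a_{\min(I\setminus\alpha)}$ and
$b_\alpha=b_{\min(J\setminus\alpha)}$ for all $\alpha\in\omega_1$. The extended
sequences still form a gap.

A condition in $Q_{g,C}$ is a pair $(w,s)$ of finite sets $w\subseteq I$ and
$s\subseteq S$. The condition $(w',s')$ extends $(w,s)$ iff $w\subseteq w'$,
$s\subseteq s'$, and
\begin{equation}\label{order}
X(a_i,b_\sigma)\geq r_\sigma(i)\quad\mbox{whenever }\sigma\in s,\
i\in w'\setminus w\mbox{ and }i<\sigma.
\end{equation}
This relation is transitive. The c.c.c.\ will follow from Lemma~\ref{Qrect}
below.

Let $W$ be the union of the first coordinates of the conditions in a generic
filter. A condition $(w,s)$ can be extended by adding to $w$ any member of $I$
that lies above all of $s$, so $W$ is unbounded in $\omega_1$. It can also be
extended by adding to $s$ any member of $S$. By (\ref{order}) it follows, for
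each $\sigma\in S$, that $X(a_i,b_\sigma)\geq r_\sigma(i)$ for all but finitely
many $i\in W\cap\sigma$.

Now let $\sigma\in S$ and $j\in J\setminus\sigma$. As $r_\sigma$ tends to
infinity, there is $\beta<\sigma$ such that every $i\in W\cap[\beta,\sigma)$
satisfies
\[ X(a_i,b_\sigma)\geq r_\sigma(i)>X(b_j,b_\sigma). \]
For such $i$ the largest member of $a_i\setminus b_\sigma$ is at least
$X(b_j,b_\sigma)$, so it is not in $b_j$. Therefore
$X(a_i,b_j)\geq X(a_i,b_\sigma)\geq r_\sigma(i)$. This is (\ref{rate}), and so
$g\restriction(W,J)$ is $C$-Hausdorff. \qed

\subsection{The chain condition}

\begin{definition}\label{rectangular}
A poset is {\em $T$-rectangular} if for every sequence of conditions
$(p_\delta\mid\delta\in U)$ with $U\subseteq T$ stationary, there are an
uncountable $A\subseteq U$ and a stationary $B\subseteq U$ such that $p_\gamma$
and $p_\delta$ are compatible whenever $\gamma\in A$, $\delta\in B$ and
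$\gamma<\delta$.
\end{definition}

Such a poset is c.c.c., since an antichain of size $\aleph_1$ could be indexed
by $T$. Every countable poset is $T$-rectangular, since the sequence is then
constant on a stationary set.

We recall the stationary form of the $\Delta$-system lemma. Suppose that
$u_\delta\subseteq\omega_1$ is finite for each $\delta$ in a stationary set.
Then there are a stationary subset $U$ and a finite set $u$ such that
\begin{equation}\label{delta}
u_\delta\cap\delta=u\ \mbox{ for }\delta\in U,\qquad
u_\gamma\subseteq\delta\ \mbox{ for }\gamma<\delta\mbox{ in }U.
\end{equation}
Indeed, Fodor's lemma gives a common bound for the sets $u_\delta\cap\delta$ on
a stationary set, which leaves only countably many possibilities for them. The
second requirement is met by intersecting with a club. Note that (\ref{delta})
implies $u_\gamma\cap u_\delta=u$ for distinct $\gamma,\delta\in U$.

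\begin{lemma}\label{Qrect}
$Q_{g,C}$ is $T$-rectangular.
\end{lemma}
\pf Let $p_\delta=(w_\delta,s_\delta)$ be given for $\delta$ in a stationary
set $U\subseteq T$. Shrink $U$ so that (\ref{delta}) holds for
$u_\delta=w_\delta\cup s_\delta$, and so that $w_\delta\cap\delta$ is constant.
Since $S$ and $T$ are disjoint, every $\sigma\in s_\delta\setminus\delta$ is
strictly above $\delta$, and so $r_\sigma(\delta)$ is defined and finite.
Shrinking $U$ once more to a stationary set, we find one $k\in\omega$ such that
for all $\delta\in U$
\begin{align}
X(a_\delta,a_i)&\leq k&&\mbox{for }i\in w_\delta\setminus\delta,\label{ka}\\
X(b_\sigma,b_\delta)\leq k\ \mbox{ and }\ r_\sigma(\delta)&\leq k
&&\mbox{for }\sigma\in s_\delta\setminus\delta.\label{kb}
\end{align}
By Lemma~\ref{split} there is $n\geq k$ such that
$A=\{\gamma\in U\mid n\in a_\gamma\}$ is uncountable and
$B=\{\delta\in U\mid n\notin b_\delta\}$ is stationary. Let $\gamma\in A$ and
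$\delta\in B$ with $\gamma<\delta$. We check that
$(w_\gamma\cup w_\delta,s_\gamma\cup s_\delta)$ extends both $p_\gamma$ and
$p_\delta$.

For $p_\gamma$ requirement (\ref{order}) is vacuous, because
$s_\gamma\subseteq\delta$ and $w_\delta\setminus w_\gamma$ is disjoint from
$\delta$. For $p_\delta$, consider $\sigma\in s_\delta$ and
$i\in w_\gamma\setminus w_\delta$ with $i<\sigma$. Then $\gamma\leq i<\delta$.
As $s_\delta\cap\delta\subseteq u\subseteq\gamma$, we have
$\sigma\in s_\delta\setminus\delta$. Now $n\in a_i$ by (\ref{ka}) for $\gamma$,
and $n\notin b_\sigma$ by (\ref{kb}). Hence
\[ X(a_i,b_\sigma)>n\geq k\geq r_\sigma(\delta)\geq r_\sigma(i), \]
as required. \qed

\section{Iteration of rectangular posets}

In this section we show that unavoidable sets remain unavoidable. Both steps of
the induction use the following description of what a failure would give.

\begin{lemma}\label{fail}
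Let $H$ be unavoidable, and suppose that some condition of a c.c.c.\ poset $P$
forces that it is not. Then there are a stationary $U\subseteq T$ and
conditions $(p_\delta\mid\delta\in U)$ in $P$ for which the following holds,
both in $V$ and in any c.c.c.\ extension of $V$ where $H$ is still unavoidable.
\begin{quote}
$(*)$ If $A\subseteq U$ is uncountable and $B\subseteq U$ is stationary, then
$p_\gamma$ and $p_\delta$ are incompatible for some $\gamma\in A$ and
$\delta\in B$ with $\gamma<\delta$.
\end{quote}
In particular, $P$ is not $T$-rectangular.
\end{lemma}
\pf Let $p$ force that $\dot I\times\dot Y$ is a rectangle disjoint from $H$.
Let $U$ be the set of those $\delta\in T$ that some extension of $p$ forces
into $\dom(\dot Y)$. Since $p$ forces $\dom(\dot Y)\subseteq U$, the set $U$ is
stationary. For $\delta\in U$ choose an extension $p_\delta$ of $p$ and
countable ordinals $i_\delta\geq\delta$ and $j_\delta$ such that
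\[ p_\delta\Vdash i_\delta\in\dot I\ \mbox{ and }\ (\delta,j_\delta)\in\dot Y. \]
Given $A$ and $B$ in a model where $H$ is unavoidable, consider the rectangle
\[ \{i_\gamma\mid\gamma\in A\}\times\{(\delta,j_\delta)\mid\delta\in B\}. \]
It contains some $(i_\gamma,\delta,j_\delta)\in H$, and then
$\gamma\leq i_\gamma<\delta$. A common extension of $p_\gamma$ and $p_\delta$
would force this triple into $\dot I\times\dot Y$, so there is none. \qed

\begin{theorem}\label{iter}
Let $P_\lambda$ be a finite support iteration in which every iterand is forced
to be $T$-rectangular. Then every unavoidable set $H\in V$ is unavoidable in
$V^{P_\lambda}$.
\end{theorem}
\pf All the posets $P_\alpha$, $\alpha\leq\lambda$, are c.c.c. We argue by
induction on $\lambda$. If $\lambda=\alpha+1$, apply the last sentence of
Lemma~\ref{fail} in $V^{P_\alpha}$ to the last iterand.

Let $\lambda$ be a limit ordinal and suppose that the conclusion fails. Take
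conditions $(p_\delta\mid\delta\in U)$ in $P_\lambda$ as in Lemma~\ref{fail}.
The union of their supports can be mapped injectively into $\omega_1$. So by
(\ref{delta}) we may shrink $U$ to a stationary set on which the supports form
a $\Delta$-system; this does not affect $(*)$. Choose $\alpha<\lambda$ above
the root, and consider the $P_\alpha$-name
\[ \dot B=\{\delta\in U\mid p_\delta\restriction\alpha\in\dot G_\alpha\}, \]
where $\dot G_\alpha$ names the generic filter.

Some condition forces that $\dot B$ is stationary. Otherwise, by the c.c.c.,
there would be a club $D\in V$ that every condition forces to be disjoint from
$\dot B$. But for $\delta\in U\cap D$ the condition
$p_\delta\restriction\alpha$ forces $\delta\in\dot B$.

So let $G_\alpha$ be generic with $B$ stationary in $V[G_\alpha]$. If
$\gamma<\delta$ are in $B$, then $p_\gamma\restriction\alpha$ and
$p_\delta\restriction\alpha$ are compatible, and the supports of $p_\gamma$ and
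$p_\delta$ are disjoint outside $\alpha$. Hence $p_\gamma$ and $p_\delta$ are
compatible in $P_\lambda$. By induction $H$ is unavoidable in $V[G_\alpha]$, so
this contradicts $(*)$ with $A=B$. \qed

\section{The model}

We now prove Theorem~\ref{main}. The only use of GCH is to conclude from
$\cf(\kappa)>\aleph_1$ that $\kappa^{\aleph_1}=\kappa$.

We define a finite support iteration $(P_\alpha\mid\alpha\leq\kappa)$ in which
each iterand is either the Cohen poset or some $Q_{g,C}$, where $g$ is a gap
and $C$ is a ladder system over $S$. All iterands are thus $T$-rectangular, and
$P_\kappa$ is c.c.c. The conditions of every iterand belong to the ground model
set
\[ Z=2^{<\omega}\cup([\omega_1]^{<\omega}\times[\omega_1]^{<\omega}). \]
The conditions of $P_\alpha$ all of whose entries are canonical names for
members of $Z$ are dense, by induction on $\alpha$: decide the last entry, and
then apply the inductive hypothesis below it. We keep only these conditions.
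Then $|P_\alpha|\leq\kappa$, so there are at most $\kappa^{\aleph_1}=\kappa$
nice $P_\alpha$-names for subsets of $\omega_1$. Once $P_\alpha$ is defined,
list them as $(\tau_{\alpha,\xi}\mid\xi<\kappa)$.

Fix in $V$ a way of coding pairs $(g,C)$ by subsets of $\omega_1$. Fix also a
map $\pi$ from the odd ordinals below $\kappa$ onto $\kappa\times\kappa$ that
takes each value $\kappa$ times, and hence unboundedly often. Suppose that
$\beta$ is odd, that $\pi(\beta)=(\alpha,\xi)$ with $\alpha\leq\beta$, and that
in $V^{P_\beta}$ the name $\tau_{\alpha,\xi}$ codes a gap $g$ and a ladder
system $C$ over $S$. Then the iterand at $\beta$ is $Q_{g,C}$. In all other
cases, and in particular at every even stage, it is the Cohen poset.

The even stages show that $|P_\kappa|=\kappa$ and that $\kappa$ reals are
added. Together with the count of names, this gives $2^{\aleph_0}=\kappa$ in
the extension. Let $G\subseteq P_\kappa$ be generic, and write
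$G_\alpha=G\cap P_\alpha$.

For clause 1, let $g$ be a gap and $C$ a ladder system over $S$ in $V[G]$.
Since $\cf(\kappa)>\aleph_1$, some $\tau_{\alpha,\xi}$ codes $(g,C)$. Take
$\beta\geq\alpha$ with $\pi(\beta)=(\alpha,\xi)$. No set in $V[G]$ interpolates
$g$, so $g$ is a gap in $V[G_\beta]$, and the iterand at $\beta$ is $Q_{g,C}$.
By Theorem~\ref{Q}, $g$ has a $C$-Hausdorff subgap in $V[G_{\beta+1}]$. The
same club shows that this subgap is $C$-Hausdorff in $V[G]$.

For clause 2, let $E\in V[G]$ be a ladder system over $T$. Choose an even
$\alpha<\kappa$ with $E\in V[G_\alpha]$. By Lemma~\ref{add}, in
$V[G_{\alpha+1}]$ there is a pre-gap $g$ for which $H_E(g)$ and all the sets
$H_k(g)$ are unavoidable. By Theorem~\ref{iter}, applied in $V[G_{\alpha+1}]$
to the rest of the iteration, they are unavoidable in $V[G]$. Lemma~\ref{crit}
now shows that, in $V[G]$, $g$ is a gap with no $E$-Hausdorff subgap. \qed

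\begin{thebibliography}{99}

\bibitem{AS} U. Abraham and S. Shelah, Ladder gaps over stationary sets,
{\em J. Symbolic Logic} 69 (2004), 518--532. arXiv:math/0404151.

\bibitem{AvS} U. Avraham and S. Shelah, Martin's axiom does not imply that
every two $\aleph_1$-dense sets of reals are isomorphic, {\em Israel J. Math.}
38 (1981), 161--176.

\bibitem{B} J. E. Baumgartner, Iterated forcing, in {\em Surveys in Set
Theory}, London Math. Soc. Lecture Note Ser. 87, Cambridge University Press,
1983, 1--59.

\bibitem{BC} P. Borodulin-Nadzieja and D. Chodounsk\'y, Hausdorff gaps and
towers in ${\cal P}(\omega)/\mathrm{Fin}$, {\em Fund. Math.} 229 (2015),
197--229. arXiv:1302.4550.

\bibitem{Ha} F. Hausdorff, Summen von $\aleph_1$ Mengen, {\em Fund. Math.} 26
(1936), 241--255.

\bibitem{Hi} J. Hirschorn, On the strength of Hausdorff's gap condition,
arXiv:0806.4732.

\bibitem{K} K. Kunen, {\em Set Theory: An Introduction to Independence Proofs},
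North-Holland, 1980.

\bibitem{LT} P. Larson and S. Todor\v{c}evi\'c, Kat\v{e}tov's problem,
{\em Trans. Amer. Math. Soc.} 354 (2002), 1783--1791.

\bibitem{TF} S. Todor\v{c}evi\'c and I. Farah, {\em Some Applications of the
Method of Forcing}, Yenisei, Moscow, 1995.

\bibitem{Y} T. Yorioka, Uniformizing ladder system colorings and the rectangle
refining property, {\em Proc. Amer. Math. Soc.} 138 (2010), 2961--2971.

\end{thebibliography}
\end{document}
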